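\documentclass[10pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Assumption}[Theorem]{Assumption}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\E{\mathbb E}
\newcommand{\p}{\partial}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Spec}{\operatorname{Spec}}

\title[Periodic Maxwell operator with rough coefficients]{Absolute
continuity of the spectrum of the periodic Maxwell operator with rough
permittivity and permeability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Maxwell operator in $\R^3$ with periodic scalar
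permittivity and permeability. We prove that its spectrum is purely
absolutely continuous if the coefficients are Lipschitz, and even if
they are only H\"older continuous with exponent greater than $3/4$.
Earlier proofs required two derivatives. Our argument combines a
second-order system for the field and its curl with an average over
complex quasimomenta. We also reach the same conclusion for coefficients
in the scale-invariant class $W^{1,3}$, and for the acoustic operator.
Finally, we show that $3/4$ is the exact threshold for the underlying
resolvent estimate.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A photonic crystal is a dielectric whose material parameters are
periodic in space \cite{kuchment2001}. The frequencies at which light
can exist in it form bands. If a band collapses to a point, then the
perfect crystal carries a standing wave of finite energy, and light is
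trapped without any defect or disorder. Excluding such flat bands
amounts to proving that the spectrum is absolutely continuous. This
question has been studied for the operators of mathematical physics
since the work of Thomas \cite{thomas1973}; see the surveys
\cite{birman1999, suslina2000, kuchment2016}.

\smallskip

We consider it here for isotropic media of low regularity. Let
$\Gamma\subset\R^3$ be a lattice, let $\Gamma^*$ be its dual, and put
$\T=\R^3/\Gamma$. Waves of frequency $\omega$ solve
\begin{equation}\label{eq:maxwell}
 \nabla\times E=i\omega\mu H\quad\text{and}\quad
 \nabla\times H=-i\omega\varepsilon E\quad\text{in}\quad\R^3 .
\end{equation}
Throughout the paper we make the following

\begin{Assumption}\label{assumption}
The permittivity $\varepsilon$ and the permeability $\mu$ are real,
scalar, $\Gamma$-periodic functions, bounded above and below by positive
constants.
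\end{Assumption}

\noindent
The operator
$$
 M(E,H):=\big(i\varepsilon^{-1}\nabla\times H,\,-i\mu^{-1}\nabla\times E\big),
$$
with domain $H(\curl;\R^3)^2$, is self-adjoint for the norm given by
$\int(\varepsilon|E|^2+\mu|H|^2)\,dx$. The \emph{Maxwell operator} is its
restriction to the orthogonal complement of its kernel, that is, to the
fields with $\nabla\cdot(\varepsilon E)=\nabla\cdot(\mu H)=0$.

Morame \cite{morame2000} proved that the Maxwell operator has absolutely
continuous spectrum when $\varepsilon$ and $\mu$ are smooth. His proof,
like all later ones known to us, passes to a Schr\"odinger system whose
potential contains the second derivatives of the coefficients, and it
needs these to be functions. De Nittis and Lein
\cite[Remark~3.5]{denittis2014} point out that flat bands have not been
excluded without such regularity. To our knowledge, the problem has
remained open even for Lipschitz coefficients. We settle that case, and
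go below it, in

\begin{Theorem}\label{thm:holder}
Let $0<\alpha<1$ and $0<s\le1$ satisfy $\alpha+s>3/2$, and suppose that
$\varepsilon,\mu\in C^\alpha(\T)\cap H^s(\T)$. Then the spectrum of the
Maxwell operator is purely absolutely continuous. In particular, this
holds if $\varepsilon,\mu\in C^\alpha(\T)$ for some $\alpha>3/4$.
\end{Theorem}

\noindent
The last statement follows from the inclusion $C^\alpha(\T)\subset
H^s(\T)$ for $s<\alpha$. No smallness, symmetry or genericity is assumed.

\smallskip

Isotropy is essential. Demchenko \cite{demchenko2012} constructed
periodic matrix-valued coefficients, belonging to $C^\alpha$ for every
$\alpha<1$, for which the Maxwell operator has an eigenvalue. Filonov
\cite{filonov2001} had earlier found such an example for
$-\nabla\cdot g\nabla$ with a matrix $g$. These examples single out
Lipschitz continuity as the natural borderline for anisotropic media.
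Theorem~\ref{thm:holder} shows that it is not the borderline for
isotropic ones.

\smallskip

Let us recall what else is known. Thomas's method consists in proving
that the operator on the torus is injective at one complex
quasimomentum. In this way Shen \cite{shen2001} treated Schr\"odinger
operators with potentials in the critical class, which is $L^{3/2}$ in
three dimensions. Sobolev \cite{sobolev1999} treated magnetic potentials
by adapting the direction of the quasimomentum to the coefficients; see
also Danilov \cite{danilov2009}. Scalar operators with variable
principal part are understood in two dimensions \cite{shargorodsky2003},
under a reflection symmetry \cite{friedlander2002}, and for generic
coefficients \cite{generic2026}. Morame's theorem was carried over to
layers by Suslina \cite{suslina2002}, to partially periodic media by
Filonov and Klopp \cite{filonov2005}, and to certain cylinders by
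Filonov and Prokhorov \cite{filonov2018}.

Closely related estimates are used to construct complex geometric optics
solutions in inverse problems. There, Haberman and Tataru
\cite{haberman2013} introduced norms weighted by the symbol of the
conjugated Laplacian, together with averaging over the complex
parameter. Haberman \cite{haberman2015} averaged the norms of
multiplication operators and reached conductivities in $W^{1,3}$. The
inverse problem for Maxwell's equations was solved for $C^1$
coefficients in \cite{caro2014} and for Lipschitz coefficients in
\cite{pichler2018}. These results concern bounded domains and do not
give injectivity on the torus.

\smallskip

Our starting point is the treatment of first-order terms by Assylbekov
and de Hoop \cite{assylbekov2020} in their work on the magnetotelluric
problem. Building on Colton and P\"aiv\"arinta \cite{colton1992}, they
take the curl of the field as a second unknown. The first-order terms of
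the enlarged system are then removed by scalar factors. They also
mollify the logarithms of the coefficients at a scale depending on the
large parameter $\tau$. We use both devices, the first in the symmetric
form familiar from \cite{ola1993, morame2000}. However, we mollify at
the scale $1/\tau$, enlarge the \emph{mollified} system, and keep the
rough remainder as a source.

For $C^\alpha$ coefficients the resulting potential has size
$\tau^{2-\alpha}$, whereas Thomas's estimate gains only $\tau^{-1}$. We
therefore choose the whole complex quasimomentum at random. The symbol
of the conjugated Laplacian vanishes on a circle, and few lattice points
lie near a random circle. Consequently the part of the potential that
couples these points is small in the Hilbert--Schmidt norm, on average.
The weights and the idea of averaging come from \cite{haberman2013,
haberman2015}. The step that takes us below one derivative is to combine
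this Hilbert--Schmidt bound with the supremum bound
(Lemma~\ref{lem:average}).

\smallskip

Our second main result covers some discontinuous coefficients. Its
hypothesis is invariant under scaling, and it is weaker than
$\varepsilon,\mu\in W^{2,3/2}$, which corresponds to Shen's condition on
the potential.

\begin{Theorem}\label{thm:sobolev}
If $\varepsilon,\mu\in W^{1,3}(\T)$, then the spectrum of the Maxwell
operator is purely absolutely continuous.
\end{Theorem}

\noindent
Both proofs apply to acoustic waves as well.

\begin{Theorem}\label{thm:scalar}
Let $\sigma$ and $\rho$ be measurable $\Gamma$-periodic functions,
bounded above and below by positive constants. Suppose that $\sigma$ has
the regularity required in Theorem~\ref{thm:holder} or in
Theorem~\ref{thm:sobolev}. Then $-\rho^{-1}\nabla\cdot\sigma\nabla$ has
purely absolutely continuous spectrum in $L^2(\R^3,\rho\,dx)$.
\end{Theorem}

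Finally, we determine how far the estimate behind
Theorem~\ref{thm:holder} extends. For $k\in\C^3$ put
$\nabla_k:=\nabla+ik$. Let $M(k)$ be the operator on $H(\curl;\T)^2$
obtained from $M$ by replacing $\nabla$ with $\nabla_k$. Under the
hypotheses of Theorem~\ref{thm:holder}, we show that for each real
$\omega\ne0$ there are $k$ with $|\Im k|$ arbitrarily large such that
\begin{equation}\label{eq:thomas}
 \|U\|_{L^2(\T)}\le C|\Im k|^{3/2}\,\|(M(k)-\omega)U\|_{L^2(\T)},
 \qquad U\in H(\curl;\T)^2 .
\end{equation}
Below our threshold, no polynomial bound holds in any direction.

\begin{Theorem}\label{thm:sharp}
Let $0<\alpha<3/4$ and $0<s\le1$ satisfy $\alpha+s<3/2$, and let
$\mu=1$. There is $\varepsilon\in C^\alpha(\T)\cap H^s(\T)$ with the
following property. For every real $\omega\ne0$, every $N$, and all
$k\in\C^3$ with $|\Im k|$ sufficiently large, there is a nonzero
$U\in H(\curl;\T)^2$ such that
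$$
 \|(M(k)-\omega)U\|_{L^2(\T)}\le|\Im k|^{-N}\|U\|_{L^2(\T)} .
$$
\end{Theorem}

\begin{Remark}{\rm
Theorem~\ref{thm:sharp} does not produce an eigenvalue, and we do not
claim that $3/4$ is the threshold for absolute continuity itself. Our
results do not cover coefficients that jump across a surface.}
\end{Remark}

In Section~\ref{sec:floquet} we reduce absolute continuity to
injectivity at one complex quasimomentum, for bounded coefficients.
Section~\ref{sec:system} derives the enlarged system.
Theorems~\ref{thm:holder}, \ref{thm:sobolev} and~\ref{thm:scalar} are
proved in Sections~\ref{sec:holder}, \ref{sec:sobolev}
and~\ref{sec:scalar}, respectively. Appendix~\ref{sec:sharp} contains
the construction for Theorem~\ref{thm:sharp}. We write $\|\cdot\|_q$ for
the norm of $L^q(\T)$ with normalized measure. Constants $c,C>0$ may
depend on $\Gamma$, $\omega$ and the coefficients, but not on $\tau$ or
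$k$.

\section{Reduction to one complex quasimomentum}\label{sec:floquet}

The following is Thomas's criterion. We include a proof, since we need
it without any smoothness of the coefficients.

\begin{Proposition}\label{prop:criterion}
Suppose that for each real $\omega\ne0$ there is $k_0\in\C^3$ such that
$M(k_0)-\omega$ is injective. Then the spectrum of the Maxwell operator
is purely absolutely continuous.
\end{Proposition}

\begin{proof}
Let $\mathcal D$ be the Hilbert space of $(E,H)\in H(\curl;\T)^2$ with
$\nabla\cdot(\varepsilon E),\nabla\cdot(\mu H)\in L^2(\T)$. It is
compactly embedded in $L^2$. Indeed, write $E=\nabla\phi+E_0$, where
$\phi$ has mean zero and $\nabla\cdot E_0=0$. A sequence tending weakly
to zero in $\mathcal D$ has $\phi$ and $E_0$ tending weakly to zero in
$H^1$, hence strongly in $L^2$. Then
$$
 \int_\T\varepsilon|\nabla\phi|^2
 =-\int_\T\nabla\cdot(\varepsilon E)\,\overline\phi
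  -\int_\T\varepsilon E_0\cdot\nabla\overline\phi\longrightarrow0 ,
$$
and the same argument applies to $H$.

Fix $\omega\neq0$ and define $T(k):\mathcal D\to L^2(\T;\C^8)$ by
$$
 T(k)U:=\big((M(k)-\omega)U,\ \nabla_k\cdot(\varepsilon E),\
 \nabla_k\cdot(\mu H)\big),\qquad U=(E,H).
$$
Since $\omega\ne0$, its kernel is that of $M(k)-\omega$. The norm of
$\mathcal D$ is equivalent to $\|T(k_0)U\|_2+\|U\|_2$. By compactness
and injectivity, $T(k_0)$ has a bounded left inverse $S$. Now
$ST(k)-I$ is compact, is entire in $k$, and vanishes at $k_0$. By the
analytic Fredholm theorem, $ST(k)$ is invertible outside a proper
analytic subset of $\C^3$. Hence
\begin{equation}\label{eq:null}
 \{k\in\R^3:\ \omega\text{ is an eigenvalue of }M(k)\}
 \quad\text{has measure zero.}
\end{equation}

By the Floquet transform, $M$ is the direct integral of the self-adjoint
operators $M(k)$ over real $k$ in a cell of $\Gamma^*$. Fields
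orthogonal to $\ker M(k)$ satisfy
$\nabla_k\cdot(\varepsilon E)=\nabla_k\cdot(\mu H)=0$. The compact
embedding therefore shows that the nonzero spectrum of $M(k)$ is
discrete. As $M(k)-M(0)$ is bounded and linear in $k$, Riesz projections
represent the nonzero eigenvalues, locally, as the roots of a monic
polynomial with coefficients analytic in $k$. Outside the zero set of a
nontrivial analytic function, the number of distinct roots is constant
and the roots are locally analytic. Thus, apart from a null set of $k$,
the set $\{(k,\omega):0\ne\omega\in\Spec M(k)\}$ is a countable union of
graphs of real-analytic functions on balls.

By \eqref{eq:null}, none of these functions is constant. Each therefore
has nonzero gradient almost everywhere, and preimages of null sets are
null. It follows that the spectral projection of $M$ vanishes on every
Borel null set not containing $0$.
\end{proof}

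\section{The enlarged system}\label{sec:system}

\subsection{Removing the first-order terms}

The curl of each field in \eqref{eq:maxwell} is a multiple of the other.
Adjoining the curl as an unknown thus means writing second-order
equations for both fields at once. We do this in the presence of sources
$F$ and $G$. Below, $\Delta_k:=\nabla_k\cdot\nabla_k$ and $\nabla^2a$ is
the Hessian of $a$.

\begin{Lemma}\label{lem:system}
Let $a,b\in C^\infty(\T)$, $\omega\ne0$ and $n:=\omega e^{a+b}$. Suppose
that $u,v,F,G\in L^2(\T;\C^3)$ satisfy
\begin{equation}\label{eq:sources}
 \nabla_k\times(e^{-a}u)=i\omega e^{b}(v+G),\qquad
 \nabla_k\times(e^{-b}v)=-i\omega e^{a}(u+F).
\end{equation}
Then
\begin{equation}\label{eq:second}
\begin{aligned}
 -\Delta_ku={}&\big(2\nabla^2a-\Delta a-|\nabla a|^2+n^2\big)u
   +2i\nabla n\times v\\
 &+(\nabla_k-\nabla a)\big((\nabla_k+\nabla a)\cdot F\big)+n^2F
   +i(\nabla_k+\nabla a)\times(nG).
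\end{aligned}
\end{equation}
The same equation holds with $(a,n,u,v,F,G)$ replaced by
$(b,-n,v,u,G,F)$. If $F=G=0$ and $u,v\in H^1$, these conclusions remain
true for $a,b\in W^{1,3}\cap L^\infty$.
\end{Lemma}

\begin{proof}
Equations \eqref{eq:sources}, and the divergence of the second one, give
\begin{equation}\label{eq:first}
\begin{gathered}
 \nabla_k\times u=\nabla a\times u+in(v+G),\qquad
 \nabla_k\times v=\nabla b\times v-in(u+F),\\
 \nabla_k\cdot u=-\nabla a\cdot u-q,\qquad\text{where}\quad
 q:=(\nabla_k+\nabla a)\cdot F .
\end{gathered}
\end{equation}
Since $-\Delta_k=\nabla_k\times\nabla_k\times{}-\nabla_k\nabla_k\cdot{}$,
we obtain
$$
 -\Delta_ku=\nabla_k\times(\nabla a\times u)+\nabla_k(\nabla a\cdot u)
 +i\nabla_k\times(nv)+i\nabla_k\times(nG)+\nabla_kq .
$$
In the first two terms the derivatives $(\nabla a\cdot\nabla_k)u$
cancel:
\begin{equation}\label{eq:cancel}
 \nabla_k\times(\nabla a\times u)+\nabla_k(\nabla a\cdot u)
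 =(2\nabla^2a-\Delta a)u+(\nabla_k\cdot u)\nabla a
  +\nabla a\times(\nabla_k\times u).
\end{equation}
By \eqref{eq:first}, the last two terms of \eqref{eq:cancel} add up to
$-|\nabla a|^2u-q\nabla a+in\nabla a\times(v+G)$. Also
$$
 i\nabla_k\times(nv)=i(\nabla n+n\nabla b)\times v+n^2(u+F).
$$
Since $n\nabla(a+b)=\nabla n$, this proves \eqref{eq:second}. The
equation for $v$ follows by symmetry.

In the last case of the lemma, $(\p_i\p_ja)u$ means
$\p_i(u\,\p_ja)-\p_ja\,\p_iu\in H^{-1}$. Both sides of
\eqref{eq:cancel} are then continuous in $(a,u)\in W^{1,3}\times H^1$,
so the identity holds by density. The remaining steps use only the
product rule for first derivatives.
\end{proof}

\subsection{The symbol}

Let $k=\kappa+iy$ with $\kappa,y\in\R^3$ and $\tau\le|y|\le2\tau$, where
$\tau$ is large. We label the Fourier mode $e^{im\cdot x}$,
$m\in\Gamma^*$, by $\xi=m+\kappa$. On this mode $-\Delta_k$ acts as
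multiplication by
$$
 p(\xi):=(\xi+iy)\cdot(\xi+iy)
 =\big(\xi_\parallel+i(|y|-|\xi_\perp|)\big)
  \big(\xi_\parallel+i(|y|+|\xi_\perp|)\big),
$$
where $\xi_\parallel$ and $\xi_\perp$ are the components of $\xi$ along
$y$ and orthogonal to $y$. The modulus of the first factor is the
distance $d(\xi)$ from $\xi$ to the circle
$\{\xi_\parallel=0,\ |\xi_\perp|=|y|\}$. We put
$w(\xi):=\min(d(\xi)/\tau,1)^{1/2}$. Considering separately $d\le\tau$
and $d>\tau$, we find
\begin{equation}\label{eq:symbol}
 |p(\xi)|\asymp d(\xi)(\tau+|\xi|)\asymp w(\xi)^2(\tau+|\xi|)^2 .
\end{equation}
We also write $w$ for the corresponding Fourier multiplier. If $w$ has
no zero on $\kappa+\Gamma^*$, we measure multiplication by a bounded
scalar or matrix function $f$ by
$$
 [f]:=\|w^{-1}fw^{-1}\|_{L^2\to L^2}.
$$

\subsection{Mollified coefficients}\label{sec:mollify}

Assume the hypotheses of Theorem~\ref{thm:holder}. We may suppose that
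$s>3/4$. Otherwise $\alpha>3/4$, and we replace $s$ by a number in
$(3/4,\alpha)$. The functions $a:=\frac12\log\varepsilon$ and
$b:=\frac12\log\mu$ belong to $C^\alpha\cap H^s$. Fix a real even
$\Phi\in C_0^\infty(\R^3)$ with integral one, and let $a^\sharp$ and
$b^\sharp$ be the convolutions of $a$ and $b$ with
$\tau^3\Phi(\tau\,\cdot\,)$. The function
$$
 \eta:=\tau^{-1}+\sum_{h\in\{a,b\}}\big(|h-h^\sharp|
 +\tau^{-1}|\nabla h^\sharp|+\tau^{-2}|\nabla^2h^\sharp|\big)
$$
satisfies the standard bounds
\begin{equation}\label{eq:eta}
 \|\eta\|_\infty\le C\tau^{-\alpha},\qquad\|\eta\|_2\le C\tau^{-s}.
\end{equation}

Consider functions $f$ on $\T$ that depend on $\tau$ but not on $k$. We
call $f$ \emph{linear} if it is a combination, with fixed constant
coefficients, of $h-h^\sharp$ and $\tau^{-2}\p_i\p_jh^\sharp$ for
$h\in\{a,b\}$. We call $f$ \emph{quadratic} if $|f|\le C\eta^2$. A
matrix is \emph{admissible} if each entry is the sum of a linear and a
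quadratic function.

\begin{Lemma}\label{lem:sizes}
If $f$ is linear or quadratic, then
$$
 \|f\|_\infty\le C\tau^{-\alpha},\qquad|\hat f(0)|\le C\tau^{-2s},\qquad
 \|f\|_\infty\big(\|f\|_2+\tau\|f\|_{H^{-1}}\big)\le C\tau^{-\alpha-s}.
$$
\end{Lemma}

\begin{proof}
In both cases $|f|\le C\eta$, so \eqref{eq:eta} bounds $\|f\|_\infty$
and $\|f\|_\infty\|f\|_2$. If $f$ is linear, then
$$
 |\hat f(m)|\le C\min(1,|m|^2/\tau^2)\big(|\hat a(m)|+|\hat b(m)|\big),
$$
because $\Phi$ is even. Thus $\hat f(0)=0$. Since
$\min(\tau/|m|,|m|/\tau)\le(|m|/\tau)^s$, we also get
$\tau\|f\|_{H^{-1}}\le C\tau^{-s}$.

If $f$ is quadratic, then $\|f\|_\infty\le C\tau^{-2\alpha}$ and
$|\hat f(0)|\le\|f\|_1\le C\tau^{-2s}$. The embedding
$L^{6/5}\subset H^{-1}$ gives
$$
 \tau\|f\|_\infty\|f\|_{H^{-1}}\le C\tau\|f\|_\infty^{7/6}\|f\|_1^{5/6}
 \le C\tau^{1-5(\alpha+s)/3}\le C\tau^{-\alpha-s},
$$
where the last step uses $\alpha+s>3/2$.
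\end{proof}

\section{Proof of Theorem~\ref{thm:holder}}\label{sec:holder}

\subsection{Averaging over the quasimomentum}

We choose $k=\kappa+itRe_3$ at random. Here $\kappa$ is uniform in a
cell of $\Gamma^*$, $t$ is uniform in $[\tau,2\tau]$, $R\in SO(3)$ is
distributed by Haar measure, and the three are independent. We denote
expectation by $\E$.

\begin{Lemma}\label{lem:average}
For large $\tau$ there is an event $\Omega_\tau$ of probability at least
$1/2$ on which
\begin{equation}\label{eq:gap}
 w(\xi)\ge c\tau^{-3/4}\quad\text{for all}\quad\xi\in\kappa+\Gamma^* .
\end{equation}
Moreover, for every $f\in L^\infty(\T)$,
$$
 \E\big(1_{\Omega_\tau}[f]\big)\le C\|f\|_\infty+C\tau^{3/2}|\hat f(0)|
 +C\tau^{3/4}(\log\tau)^2\,\|f\|_\infty^{1/2}
  \big(\|f\|_2+\tau\|f\|_{H^{-1}}\big)^{1/2}.
$$
\end{Lemma}

\begin{proof}
For $0<\theta\le1/2$, let $T_\theta$ be the closed $\theta$-neighborhood
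in $\R^3$ of the unit circle in $e_3^\perp$. For every ball $B_\varrho$
of radius $\varrho>0$,
\begin{equation}\label{eq:tube}
 |T_\theta|\le C\theta^2,\qquad|T_\theta\cap B_\varrho|\le C\theta^2\varrho .
\end{equation}
The set $\{w^2\le\theta\}$ is contained in $tRT_\theta$. The average
over $\kappa$ of the number of points of $\kappa+\Gamma^*$ in a fixed
set is a constant times its volume. Hence
\begin{equation}\label{eq:count}
 \E\,\#\{\xi\in\kappa+\Gamma^*:\ w(\xi)^2\le\theta\}\le C\tau^3\theta^2 .
\end{equation}
For $\theta=c^2\tau^{-3/2}$ with $c$ small, the right-hand side is at
most $1/2$. We let $\Omega_\tau$ be the event that this set is empty,
which gives \eqref{eq:gap}.

On $\Omega_\tau$, the mean of $f$ contributes at most
$C\tau^{3/2}|\hat f(0)|$ to $[f]$. So we may assume that $\hat f(0)=0$.
For $\theta=1,\frac12,\frac14,\dots$, let $\Pi_\theta$ be the projection
onto the modes with $\theta/2<w^2\le\theta$. On $\Omega_\tau$,
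\begin{equation}\label{eq:blocks}
 [f]\le2\sum_{\theta,\theta'\ge c^2\tau^{-3/2}}(\theta\theta')^{-1/2}
 \|\Pi_\theta f\,\Pi_{\theta'}\|,
\end{equation}
and the sum has $O((\log\tau)^2)$ terms. We claim that
\begin{equation}\label{eq:HS}
 \E\|\Pi_\theta f\,\Pi_{\theta'}\|^2\le C\tau^3(\theta\theta')^2
 \big(\|f\|_2+\tau\|f\|_{H^{-1}}\big)^2
 \quad\text{if}\quad(\theta,\theta')\ne(1,1).
\end{equation}
We bound the operator norm by the Hilbert--Schmidt norm. If
$\theta=1>\theta'$, we use
$\|f\,\Pi_{\theta'}\|_{HS}^2=\|f\|_2^2\operatorname{rank}\Pi_{\theta'}$
and \eqref{eq:count}. The case $\theta'=1>\theta$ follows by taking
adjoints. If $\theta,\theta'<1$, then
$$
 \|\Pi_\theta f\,\Pi_{\theta'}\|_{HS}^2\le\sum_{m\ne0}|\hat f(m)|^2N(m),
$$
where $N(m)$ counts the points $\xi\in\kappa+\Gamma^*$ with
$\xi\in tRT_{\theta'}$ and $\xi+m\in tRT_\theta$. The average of $N(m)$
over $\kappa$ is a constant times
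$$
 t^3\,|T_{\theta'}\cap(T_\theta-z)|,\qquad z:=t^{-1}R^{-1}m .
$$
Put $\varrho=|m|/\tau$. The random vector $z$ lies in the shell
$\varrho/2\le|z|\le\varrho$ and has density at most $C\varrho^{-3}$. By
Fubini's theorem and \eqref{eq:tube},
$$
 \E N(m)\le C\tau^3\varrho^{-3}\int_{T_{\theta'}}
 |T_\theta\cap B_\varrho(\xi)|\,d\xi
 \le C\tau^3(\theta\theta')^2\frac{\tau^2}{|m|^2}.
$$
This proves \eqref{eq:HS}.

Every block also has norm at most $\|f\|_\infty$. This bounds the term
$\theta=\theta'=1$ in \eqref{eq:blocks}. For the other terms, we combine
the two bounds:
$$
 \E\|\Pi_\theta f\,\Pi_{\theta'}\|
 \le\|f\|_\infty^{1/2}\big(\E\|\Pi_\theta f\,\Pi_{\theta'}\|^2\big)^{1/4}
 \le C(\theta\theta')^{1/2}\tau^{3/4}\|f\|_\infty^{1/2}
 \big(\|f\|_2+\tau\|f\|_{H^{-1}}\big)^{1/2}.
$$
Inserting this into \eqref{eq:blocks} finishes the proof.
\end{proof}

\subsection{An a priori estimate}

For a multi-index $\gamma$, let $\nabla_k^\gamma$ be the corresponding
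product of components of $\nabla_k$.

\begin{Proposition}\label{prop:apriori}
Let $f_\gamma$, $|\gamma|\le2$, be admissible square matrices of the
same size. For every large $\tau$ there is $k$ with
$\tau\le|\Im k|\le2\tau$ and the following property. If
$W,J_\gamma\in L^2(\T)$ satisfy
\begin{equation}\label{eq:model}
 -\Delta_kW=\sum_{|\gamma|\le2}\tau^{2-|\gamma|}\,
 \nabla_k^\gamma(f_\gamma W+J_\gamma)
\end{equation}
in the sense of distributions, then
$\|W\|_2\le C\tau^{3/2}\sum_\gamma\|J_\gamma\|_2$.
\end{Proposition}

\begin{proof}
Recall that $s>3/4$ and $\alpha+s>3/2$. By Lemmas~\ref{lem:sizes}
and~\ref{lem:average},
$$
 \E\Big(1_{\Omega_\tau}\sum_\gamma[f_\gamma]\Big)
 \le C\big(\tau^{-\alpha}+\tau^{3/2-2s}
 +\tau^{(3/2-\alpha-s)/2}(\log\tau)^2\big)=o(1)
 \quad\text{as}\quad\tau\to\infty .
$$
Since $\Omega_\tau$ has probability at least $1/2$, we can choose $k$
such that \eqref{eq:gap} holds and $\sum_\gamma[f_\gamma]=o(1)$. The
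symbol of $\tau^{2-|\gamma|}\nabla_k^\gamma$ is
$O((\tau+|\xi|)^2)$. Hence \eqref{eq:model} and \eqref{eq:symbol} give
$$
 \|wW\|_2\le C\sum_\gamma\|w^{-1}(f_\gamma W+J_\gamma)\|_2
 \le C\sum_\gamma[f_\gamma]\,\|wW\|_2+C\tau^{3/4}\sum_\gamma\|J_\gamma\|_2 .
$$
The norm $\|wW\|_2$ is finite because $w\le1$, so the first term on the
right can be absorbed. Finally, $\|W\|_2\le C\tau^{3/4}\|wW\|_2$ by
\eqref{eq:gap}.
\end{proof}

\subsection{Application to the Maxwell system}

Fix a real $\omega\ne0$. Let $U=(E,H)\in H(\curl;\T)^2$ and
$(J,J'):=(M(k)-\omega)U$. We set
$$
 u:=e^{a^\sharp}E,\qquad v:=e^{b^\sharp}H,\qquad
 r_a:=e^{2(a-a^\sharp)}-1,\qquad r_b:=e^{2(b-b^\sharp)}-1 .
$$
Then \eqref{eq:sources} holds for the smooth functions $a^\sharp$ and
$b^\sharp$, with
\begin{equation}\label{eq:FG}
 F=r_au+\omega^{-1}e^{-a^\sharp}\varepsilon J,\qquad
 G=r_bv+\omega^{-1}e^{-b^\sharp}\mu J' .
\end{equation}
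We check that the system for $W=(u,v)$ given by Lemma~\ref{lem:system}
has the form \eqref{eq:model}. By symmetry it suffices to look at
\eqref{eq:second}.

Divide the coefficients in its first line by $\tau^2$. The terms with
second derivatives of $a^\sharp$ are then linear. The terms
$\tau^{-2}|\nabla a^\sharp|^2$, $\tau^{-2}n^2$ and $\tau^{-2}\nabla n$
are quadratic. In the second line, we use
$$
 (\nabla_k\cdot F)\nabla a^\sharp
 =\sum_{j=1}^3(\p_j+ik_j)(F_j\nabla a^\sharp)-(\nabla^2a^\sharp)F
$$
to move all derivatives to the left. That line becomes
$$
 \nabla_k(\nabla_k\cdot F)+\tau\sum_{j=1}^3(\p_j+ik_j)\big(B_j(F,G)\big)
 +\tau^2B_0(F,G),
$$
where the matrices $B_0,\dots,B_3$ do not depend on $k$ and satisfy
$|B_j|\le C\eta$. Now insert \eqref{eq:FG}. Since
$r_a=2(a-a^\sharp)+O(\eta^2)$, and similarly for $r_b$, the coefficients
of $W$ are admissible. The remaining terms give functions $J_\gamma$
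with $\|J_\gamma\|_2\le C\|(J,J')\|_2$.

Proposition~\ref{prop:apriori} now yields \eqref{eq:thomas}. In
particular $M(k)-\omega$ is injective, and Theorem~\ref{thm:holder}
follows from Proposition~\ref{prop:criterion}. \qed

\section{Proof of Theorem~\ref{thm:sobolev}}\label{sec:sobolev}

At the critical regularity we cannot afford logarithmic losses. We fix a
lattice direction and average only over the length of $\Im k$. Let
$\ell\in\Gamma\setminus\{0\}$ and
$$
 k=\Big(\frac{\pi}{|\ell|}+it\Big)\frac{\ell}{|\ell|},
$$
with $t$ uniform in $[\tau,2\tau]$. For $\xi\in\kappa+\Gamma^*$, the
number $\xi_\parallel$ is an odd multiple of $\pi/|\ell|$, so
$d(\xi)\ge c$. Following \cite{haberman2013}, we put
$$
 \|u\|_X:=\big\||p|^{1/2}u\big\|_2,\qquad
 \{f\}:=\sup\Big\{\Big|\int_\T fu\overline v\Big|:\ \|u\|_X=\|v\|_X=1\Big\}.
$$
For fixed $k$, this is an equivalent norm on $H^1(\T)$. The last bound
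in the next lemma is a periodic counterpart of Haberman's estimate
\cite{haberman2015}, with no average over rotations.

\begin{Lemma}\label{lem:critical}
For large $\tau$,
$$
 \{f\}\le C\tau^{-1}\|f\|_\infty,\qquad\{f\}\le C\|f\|_{3/2},\qquad
 \E\{\p_jg\}\le C\|g\|_3 .
$$
\end{Lemma}

\begin{proof}
The first bound follows from $|p|\ge c\tau$. For
$\delta=\tau,\tau/2,\tau/4,\dots$, let $P_\delta$ be the projection onto
the modes with $\delta/2<d\le\delta$. Only $\delta\ge c$ occur. Write
$u=u_0+u_\infty$, where $u_0=\sum_\delta P_\delta u$. We have
$\operatorname{rank}P_\delta\le C\tau\delta^2$ and
$\|P_\delta u\|_X\asymp(\tau\delta)^{1/2}\|P_\delta u\|_2$. Interpolation
between $L^2$ and $L^\infty$ gives
$$
 \|P_\delta u\|_6\le C(\tau\delta^2)^{1/3}\|P_\delta u\|_2
 \le C(\delta/\tau)^{1/6}\|u\|_X .
$$
The same holds for $\tau^{-1}\nabla P_\delta u$. Summing, and using
\eqref{eq:symbol} and Sobolev's inequality for $u_\infty$, we get
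\begin{equation}\label{eq:embed}
 \|u_0\|_6+\tau^{-1}\|\nabla u_0\|_6+\|u_\infty\|_6+\tau\|u_\infty\|_2
 +\|\nabla u_\infty\|_2\le C\|u\|_X .
\end{equation}
This proves the second bound. It also shows that
$\|\nabla(u\overline v-u_0\overline v_0)\|_{3/2}\le C\|u\|_X\|v\|_X$. For
the third bound it therefore remains to estimate
$\int(\p_jg)u_0\overline v_0$.

Let $\delta\le\delta'\le\tau$, and let $N(m)$ count the points
$\xi\in\kappa+\Gamma^*$ with $d(\xi)\le\delta$ and $d(\xi+m)\le\delta'$.
These two conditions imply $|m|\le6\tau$, $|m_\parallel|\le2\delta'$ and
$$
 |\xi_\parallel|\le\delta,\qquad|\xi_\perp|\le3\tau,\qquad
 \big|2\xi_\perp\cdot m_\perp+|m_\perp|^2\big|\le C\tau\delta' .
$$
Thus $\xi$ lies in a box, independent of $t$, with sides comparable to
$\delta$, $\tau$ and $\tau\min(1,\delta'/|m_\perp|)$. All three are
bounded below, so the number of lattice points in the box is at most $C$
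times its volume. For each such point, the condition
$|t-|\xi_\perp||\le\delta$ has probability at most $2\delta/\tau$. Hence
$\E N(m)\le C\delta^2\delta'\tau/|m|$ for $m\ne0$. Put
$A=(\delta^2\delta')^{1/3}$. The Hilbert--Schmidt norm gives the first of
the estimates
\begin{equation}\label{eq:twobounds}
 \E\|P_{\delta'}(\p_jg)P_\delta\|^2\le C\tau^2A^3\|g\|_2^2,\qquad
 \|P_{\delta'}(\p_jg)P_\delta\|\le C\tau\|g\|_\infty .
\end{equation}
The second follows by integrating by parts.

Normalize $\|g\|_3=1$, fix an integer $\nu\ge0$, and take
$\delta'=2^\nu\delta$. For each $\delta$, apply the first estimate in
\eqref{eq:twobounds} to $g1_{|g|>A}$ and the second to $g1_{|g|\le A}$.
As $\delta$ varies, $A=2^{\nu/3}\delta$ runs through a geometric
sequence with ratio $2$. Therefore
$$
 Z_\nu:=\sup_\delta\frac{\|P_{\delta'}(\p_jg)P_\delta\|}{\tau A}
 \quad\text{satisfies}\quad
 \E Z_\nu^2\le C+C\sum_\delta A\int_{|g|>A}|g|^2\le C+C\|g\|_3^3\le C .
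$$
Since $A=2^{-\nu/6}(\delta\delta')^{1/2}$, the Cauchy--Schwarz inequality
in $\delta$ shows that the blocks with $\delta'=2^\nu\delta$ contribute
at most $C2^{-\nu/6}Z_\nu\|u\|_X\|v\|_X$. We sum over $\nu$ and take
expectations. The blocks with $\delta'<\delta$ are treated by taking
adjoints.
\end{proof}

Approximating $f$ and $g$ by smooth functions, and using the first bound
for the approximants, we deduce that
\begin{equation}\label{eq:vanish}
 \E\{f+\p_jg\}\to0\quad\text{as}\quad\tau\to\infty,\qquad
 f\in L^{3/2}(\T),\quad g\in L^3(\T).
\end{equation}

Now let $a=\frac12\log\varepsilon$ and $b=\frac12\log\mu$, which belong
to $W^{1,3}\cap L^\infty$. Fix a real $\omega\ne0$. Let $V$ be the
$6\times6$ potential in Lemma~\ref{lem:system} with $F=G=0$. Its entries
are finite sums of terms as in \eqref{eq:vanish}. Hence we can choose
$k$ so that the norm of $V:X\to X^*$ is at most $1/2$.

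Suppose that $(M(k)-\omega)(E,H)=0$, and put $u=e^aE$ and $v=e^bH$. We
first show that $u,v\in H^1$. The product rule gives \eqref{eq:first}
with $F=G=0$. Thus $\nabla\times u-\nabla a\times u$ and
$\nabla\cdot u+\nabla a\cdot u$ belong to $L^2$. A periodic field is
recovered, up to its mean, from its curl and divergence by a Fourier
multiplier $\mathcal I$ of size $O(|m|^{-1})$. This multiplier maps
$L^{6/5}\subset H^{-1}$ to $L^2$, and $L^2$ to $H^1\subset L^6$. Write
$\nabla a=g_1+g_2$, with $g_1$ small in $L^3$ and $g_2$ bounded. Then
$$
 u-\mathcal I(g_1\times u,\,-g_1\cdot u)\in H^1\subset L^6 .
$$
The operator on the left is invertible, by the same Neumann series, on
both $L^2$ and $L^6$. So $u\in L^6$. Its curl and divergence then lie in
$L^2$, and $u\in H^1$. The same argument applies to $v$.

By Lemma~\ref{lem:system}, $W=(u,v)$ solves $-\Delta_kW=VW$. Therefore
$\|W\|_X=\|VW\|_{X^*}\le\frac12\|W\|_X$, and $W=0$.
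Proposition~\ref{prop:criterion} completes the proof of
Theorem~\ref{thm:sobolev}. \qed

\section{Proof of Theorem~\ref{thm:scalar}}\label{sec:scalar}

For real $\lambda$, the operators
$-\nabla_k\cdot\sigma\nabla_k-\lambda\rho:H^1(\T)\to H^{-1}(\T)$ are
Fredholm and entire in $k$, and any two of them differ by a compact
operator. The fiber operators are defined by a holomorphic family of
forms on $H^1(\T)$ and have compact resolvents. As in
Proposition~\ref{prop:criterion}, it therefore suffices to find, for
each real $\lambda$, one $k$ for which
$$
 -\nabla_k\cdot\sigma\nabla_k\phi=\lambda\rho\phi,\qquad\phi\in H^1(\T),
$$
implies $\phi=0$. Put $a=\frac12\log\sigma$.

If $\sigma\in W^{1,3}$, then $\psi=e^a\phi$ belongs to $H^1$ and solves
$-\Delta_k\psi=(-\Delta a-|\nabla a|^2+\lambda\rho/\sigma)\psi$. We
conclude from \eqref{eq:vanish} as before.

In the other case we use the notation of Section~\ref{sec:mollify} with
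$b=0$, and put $r=e^{2(a-a^\sharp)}-1$. The function
$\psi=e^{a^\sharp}\phi$ satisfies
$$
 -\Delta_k\psi=\big(-\Delta a^\sharp-|\nabla a^\sharp|^2
 +\lambda\rho e^{-2a^\sharp}\big)\psi
 +(\nabla_k+\nabla a^\sharp)\cdot\big(r(\nabla_k-\nabla a^\sharp)\psi\big).
$$
In terms of $W=(\tau\psi,\nabla_k\psi)\in L^2$, the right-hand side
equals $\sum_{|\gamma|\le1}\tau^{1-|\gamma|}\nabla_k^\gamma(f_\gamma W)$
with admissible rows $f_\gamma$. Multiplying the equation by $\tau$, and
applying $\nabla_k$ to it, we obtain a system \eqref{eq:model} with
$J_\gamma=0$. Proposition~\ref{prop:apriori} provides $k$ for which
$W=0$. \qed

\appendix

\section{Failure of the estimate below the threshold}\label{sec:sharp}

Here we prove Theorem~\ref{thm:sharp}. We place many small Bragg mirrors
in the cell, oriented so that every large $\Im k$ is almost parallel to
the layers of one of them. The mirror is built by the classical
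resonance method of Wigner and von Neumann, in Pr\"ufer variables.

Choose $\beta\in(\alpha,3/4)$ and $\delta>0$ such that
\begin{equation}\label{eq:exponents}
 4\beta-3+6\delta<0\quad\text{and}\quad\beta+s-\tfrac32+3\delta<0 .
\end{equation}
Below, $\lambda$ is a large power of two, constants are independent of
$\lambda$, and
$$
 g:=\lambda^{1-\beta},\qquad L:=\lambda^{2\delta}/g .
$$

\subsection{One mirror}

Let $\varphi(0)=0$, with $\varphi'=\lambda-g\sin4\varphi$ for $z<0$ and
$\varphi'=\lambda$ for $z>0$. Choose $l\asymp\lambda^\delta/g$ such that
$\varphi(-l)$ is a multiple of $\pi$. Define $h$ by $h(0)=0$,
$h'=4g\cos2\varphi$ on $(-l,0)$, and $h'=0$ elsewhere. On $(-l,0)$,
$$
 \frac{dh}{d\varphi}=\frac{4g\cos2\varphi}{\lambda-g\sin4\varphi},
$$
and this changes sign under $\varphi\mapsto\varphi+\pi/2$. Hence $h$ is
supported in $[-l,0]$, and
\begin{equation}\label{eq:hsize}
 |h|+\lambda^{-1}|h'|\le C\lambda^{-\beta}.
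\end{equation}
We put $Q(z):=g\min(z,0)$.

\begin{Lemma}\label{lem:ode}
Fix $\omega$. There is $c>0$ such that, for large $\lambda$ and complex
$|\zeta|\le c\lambda/l$, the equation
\begin{equation}\label{eq:ode}
 \psi''+h'\psi'+(\lambda^2+\zeta+\omega^2e^{-h})\psi=0
\end{equation}
has a solution $\psi_\zeta$ on $[-l,l]$, holomorphic in $\zeta$, with
$$
 |\psi_\zeta|+\lambda^{-1}|\psi_\zeta'|\le Ce^{Q}\qquad\text{and}\qquad
 \int_0^{1/g}|\psi_\zeta|^2\,dz\ge c/g .
$$
\end{Lemma}

\begin{proof}
First omit the term $\zeta+\omega^2e^{-h}$, and write the equation as a
system for $Y=(\psi,\psi'/\lambda)$. The vector
$Y_*=P(\cos\varphi,-\sin\varphi)$ solves it if
$$
 \varphi'=\lambda-h'\sin\varphi\cos\varphi,\qquad
 (\log P)'=-h'\sin^2\varphi .
$$
The first equation holds on $[-l,l]$ by construction. We define $P$ by
the second, with $P(0)=1$. On $(-l,0)$,
$$
 (\log P)'=g-\tfrac12h'-\tfrac14\big(\log(\lambda-g\sin4\varphi)\big)',
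$$
so $\log P=Q+O(1)$ on $[-l,l]$.

In the orthonormal frame rotating with $Y_*$, the system is triangular.
Its diagonal entries are $(\log P)'$ and $-h'-(\log P)'$, and its
off-diagonal entry is $O(Q')$. For $-l\le z_0\le z\le l$, its propagator
from $z_0$ to $z$ is therefore bounded by
$$
 Ce^{Q(z)-Q(z_0)}\Big(1+\int_{z_0}^zQ'(t)e^{-2(Q(t)-Q(z_0))}\,dt\Big)
 \le Ce^{Q(z)-Q(z_0)} .
$$
Let $Y_\zeta$ solve the full system with $Y_\zeta(-l)=Y_*(-l)$. Duhamel's
formula gives
$$
 \sup e^{-Q}|Y_\zeta-Y_*|\le
 C\frac{l(|\zeta|+\omega^2)}{\lambda}\,\sup e^{-Q}|Y_\zeta| .
$$
For small $c$ and large $\lambda$, the left-hand side is thus at most
$1/4$. Both claims follow, since the first component of $Y_*$ is
$\cos\lambda z$ for $z\ge0$.
\end{proof}

\subsection{The permittivity}

On two orthogonal great circles of the unit sphere, choose
$O(\lambda^\beta)$ vectors $\nu_j$ with consecutive ones at distance at
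most $g/(16\lambda)$. Suppose that $2\lambda\le|y|<4\lambda$. On one of
the circles, $y\cdot\nu$ takes all values in $[-\lambda,\lambda]$. It
changes by at most $g/4$ between consecutive $\nu_j$. Hence
\begin{equation}\label{eq:normal}
 -3g/4\le y\cdot\nu_j\le-g/4\quad\text{for some }j .
\end{equation}
To each $\nu_j$ we assign a ball $B_L(x_j)$. For a given $\lambda$, these
balls can be placed disjointly in a cube of side
$C\lambda^{\beta/3}L=C\lambda^{(4\beta-3+6\delta)/3}$. By
\eqref{eq:exponents}, the sides are summable. So the cubes for all large
$\lambda$ fit disjointly in the interior of one cell of $\Gamma$.

Let $\chi\in C_0^\infty(-1,1)$ equal one on $[-1/2,1/2]$. We define
$$
 h_\lambda(x):=\sum_j\chi(|x-x_j|/L)\,h\big((x-x_j)\cdot\nu_j\big),\qquad
 \varepsilon:=\exp\Big(-\sum_\lambda h_\lambda\Big),
$$
extended periodically. By \eqref{eq:hsize},
$|h_\lambda|+\lambda^{-1}|\nabla h_\lambda|\le C\lambda^{-\beta}$, and the
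support of $h_\lambda$ has volume $O(\lambda^{4\beta-3+6\delta})$.
Interpolation gives
$$
 \|h_\lambda\|_{C^\alpha}\le C\lambda^{\alpha-\beta},\qquad
 \|h_\lambda\|_{H^s}\le C\lambda^{\beta+s-3/2+3\delta}.
$$
Both are summable, so $\varepsilon\in C^\alpha(\T)\cap H^s(\T)$.

\subsection{Approximate solutions}

Given $k=\kappa+iy$ with $|y|$ large, choose $\lambda$ with
$2\lambda\le|y|<4\lambda$, and then $\nu=\nu_j$ as in \eqref{eq:normal}.
We move the origin to $x_j$ and write $x=x'+z\nu$ and $y=y'+(y\cdot\nu)\nu$
with $x',y'\perp\nu$. In $B_{L/2}(0)$ we have
$\varepsilon^{-1}=e^{h(z)}$.

Take $\xi_0\in\nu^\perp$ with $\xi_0\perp y'$ and
$|\xi_0|^2=|y'|^2-\lambda^2$. For $\xi\in\nu^\perp$, put
$$
 \zeta(\xi):=-(\xi+iy')\cdot(\xi+iy')-\lambda^2,
$$
so that $\zeta(\xi_0)=0$. Let $\xi(q)=\xi_0+c_1q/l$. If $c_1>0$ is a
small constant, Lemma~\ref{lem:ode} applies to $\zeta(\xi(q))$ for all
complex $q$ with $|q|\le2$. Define
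$$
 f(x):=\int_{\nu^\perp}e^{i(\xi(q)+iy')\cdot x'}\,
 \psi_{\zeta(\xi(q))}(z)\,\chi(|q|)\,dq,\qquad|z|\le l .
$$
By \eqref{eq:ode}, $\nabla\cdot e^h\nabla f+\omega^2f=0$. By
\eqref{eq:normal}, $(y\cdot\nu)z+Q(z)\le-g|z|/4$. Cauchy's estimates and
integration by parts in $q$ therefore give, for every $K$,
\begin{equation}\label{eq:decay}
 e^{y\cdot x}\big(|f|+\lambda^{-1}|\p_zf|\big)
 \le C_Ke^{-g|z|/4}(1+|x'|/l)^{-K}.
\end{equation}
Each further derivative in $x'$ costs a factor $C\lambda$.

Let $f_0=\chi(z/l)\chi(4|x'|/L)f$, which is supported in $B_{L/2}(0)$,
and set
$$
 H:=\nabla\times(f_0\nu),\qquad
 E:=\frac{i}{\omega\varepsilon}\nabla\times H .
$$
Since $h$ depends only on $z$, we have
$e^h\nabla\times H=\nabla(e^h\p_zf_0)-(\nabla\cdot e^h\nabla f_0)\nu$.
Consequently
$$
 (M-\omega)(E,H)=\Big(0,\ -\omega^{-1}\nabla\times
 \big((\nabla\cdot e^h\nabla f_0+\omega^2f_0)\,\nu\big)\Big).
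$$
The last curl involves derivatives in $x'$ only, and every nonzero term
contains a derivative of a cutoff. As $gl\asymp\lambda^\delta$ and
$L/l\asymp\lambda^\delta$, estimate \eqref{eq:decay} shows that
$$
 \|e^{y\cdot x}(M-\omega)(E,H)\|_{L^2}=O(\lambda^{-K})
 \quad\text{for every }K .
$$
On the other hand, $|H|=|\nabla_{x'}f_0|$. Plancherel's theorem in $x'$,
the inequality $|y'|\ge\lambda$, and the lower bound in
Lemma~\ref{lem:ode} give
$$
 \|e^{y\cdot x}H\|_{L^2}\ge c\lambda lg^{-1/2}-O(\lambda^{-K}).
$$
The periodic extension $U$ of $e^{-ik\cdot x}(E,H)$ therefore has the
property stated in Theorem~\ref{thm:sharp}. \qed

\end{document}
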